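\documentclass[12pt, oneside]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{typearea}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\tr}{^{\mathsf T}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\rank}{rank}

\title{A Short Proof of the Bound for N\'eron--Severi Torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The torsion subgroup of the N\'eron--Severi group of a smooth projective complex variety of sectional genus $q$ has order at most $6^q q!$. This sharpens a theorem of Gu and simplifies its proof. The argument applies the maximum principle to one determinant of theta functions along a Lefschetz pencil, and concludes with B\'ezout's inequality.
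\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper gives a short proof, by classical methods, of Gu's bound \cite[Theorem~1.1]{Gu} for the torsion in the N\'eron--Severi group. The proof also lowers the bound.

For a very ample line bundle $L$ on a smooth projective variety $X$ of dimension $n$, write
\[
q(X,L)=1+\frac12\left(K_X\cdot L^{n-1}+(n-1)L^n\right)
\]
for the sectional genus, that is, the genus of the intersection of $n-1$ general members of $|L|$. We prove the following.

\begin{thm}\label{thm:main}
Suppose that $X$ is a smooth connected complex projective variety of dimension $n\geq2$ and that $L$ is very ample on $X$. With $q=q(X,L)$, one has
\[
\#\NS(X)_{\tor}\leq 6^q\,q!.
\]
\end{thm}

\subsection{Comparison with previous results}
Kweon \cite{Kweon} bounded $\#\NS(X)_{\tor}$ in terms of the dimension of the ambient projective space and the degrees of the equations of $X$. The bound in terms of the sectional genus alone is due to Gu.

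\begin{thm}[Gu]\label{thm:Gu}
Under the hypotheses of Theorem~\ref{thm:main}, $\#\NS(X)_{\tor}\leq\mathscr B(q)$, where $\mathscr B(0)=1$ and $\mathscr B(q)=\bigl(768q^5(q+2)\bigr)^q$ for $q\geq1$.
\end{thm}

The two bounds agree for $q=0$, and $6^qq!\leq(6q)^q\leq\mathscr B(q)$ for $q\geq1$. So Theorem~\ref{thm:main} contains Theorem~\ref{thm:Gu}.

Gu obtains Theorem~\ref{thm:Gu} from a torsion bound for abelian varieties over $\C(t)$, proved by the method of Gao--Gu \cite{GaoGu}. That route uses perturbed adelic metrics on Berkovich spaces, the arithmetic Hilbert--Samuel theorem, Nakamaye's multiplicity estimate, slope inequalities for jets, a comparison of the boundary and Faltings heights, and Deligne's Arakelov inequality. None of these is needed here, and we neither use nor reprove that intermediate bound. Our inputs are Lefschetz pencils, the Hodge numbers of a surface, and the basic theory of Jacobians and theta series.

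\subsection{Strategy of proof}
As in \cite{Gu}, we reduce to a surface $S$ and choose a Lefschetz pencil $(C_t)_{t\in\PP^1}$ in $|L|$. The character group of $H_1(S,\Z)$ embeds as an algebraic subgroup $G_t$ in the Jacobian $(J_t,\Theta_t)$ of each smooth member, and it has exactly $\#\NS(S)_{\tor}$ connected components. We count them in two steps.

\subsubsection{A theta determinant}
The first step produces an equation for $G_t$.

\begin{thm}[see Theorem~\ref{thm:divisor}]
If $G_t\neq J_t$, then $G_t$ lies on a divisor in the linear system $|6\Theta_t|$.
\end{thm}

To see this, evaluate the $r=6^q$ theta functions of level $6$ at $r$ points of $G_t$ and take the determinant. As a function of $t$ it behaves like a modular form of weight $r/2$, so it has room for $rd/2$ zeros, where $d$ is the degree of the Hodge bundle. The theta series show that it vanishes to order greater than $r/4$ at each of the $s$ singular fibers. An Euler characteristic count gives $s>2d$, so the determinant is identically zero.

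\subsubsection{B\'ezout's inequality}
The translates of this divisor that contain $G_t$ intersect in a proper algebraic subgroup of $J_t$ with at most $(6\Theta_t)^q=6^qq!$ components. For very general $t$, this subgroup has the same identity component as $G_t$.

\subsection{Sources of the ideas}
The use of a Lefschetz pencil for this problem is taken from \cite{Gu}, where it is credited to Xinyi Yuan. The plan of following an auxiliary section by a zero estimate is that of \cite{GaoGu,Gu}. The principle that an evaluation determinant is small at a place of bad reduction, when all the points reduce to the identity component, is central to Looper--Yap \cite[Section~1.2]{LooperYap}, who build on work of Baker, Looper and Hindry--Silverman \cite{HS}. Proposition~\ref{prop:local} is an explicit instance of it. Comparing the weight of a modular form with its vanishing at the boundary is a classical device. Lemma~\ref{lem:zero} is a simple multiplicity-free case of the zero estimates of Masser--W\"ustholz \cite{MW} and Philippon \cite{Philippon}. Lemmas~\ref{lem:node} and~\ref{lem:simple} are also known; see Fay \cite[Chapter~III]{Fay} and Ciliberto--van der Geer \cite{CvdG}, respectively. All three lemmas are proved below.

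\subsection{Disclosure of AI use}
The argument was worked out and the text was written by an AI model.

\section{Notations and preliminaries}

Let $S$ be a smooth connected complex projective surface with a very ample line bundle of sectional genus $q$.

\subsection{Lefschetz pencils}
Fix a Lefschetz pencil $(C_t)_{t\in\PP^1}$ of hyperplane sections, and let $p:\widetilde S\to\PP^1$ be the fibration on the blowup of its base points. Each singular fiber has one node and no other singularity. Let $\Sigma$ be the set of critical values, and put
\[
s:=\#\Sigma,\qquad U:=\PP^1\setminus\Sigma.
\]
Choose the coordinate $t$ so that $\infty\in U$. For $t\in U$, let $\langle\cdot,\cdot\rangle$ be the intersection form on $H_1(C_t,\Z)$, and put
\[
V_t:=\ker\bigl(H_1(C_t,\Z)\to H_1(S,\Z)\bigr).
\]
A \emph{vanishing cycle} is a class in $H_1(C_t,\Z)$ obtained by transporting, along a path in $U$, the circle that shrinks to the node of a singular fiber. We use the following classical facts; see \cite{Lamotke} or \cite[Chapters~1--3]{Voisin}.

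\begin{thm}[Lefschetz]\label{thm:Lefschetz}
Let $t\in U$.
\begin{enumerate}[label=(\roman*)]
\item The map $H_1(C_t,\Z)\to H_1(S,\Z)$ is surjective, and the vanishing cycles generate $V_t$.
\item The monodromy group of $H_1(C_t,\Z)$ over $U$ is generated by the maps $T_\delta(x)=x\pm\langle x,\delta\rangle\delta$, where $\delta$ runs over the vanishing cycles.
\item Up to sign, the vanishing cycles are all conjugate under monodromy.
\end{enumerate}
\end{thm}

If $V_t=0$, then $H_1(S,\Z)$ is torsion-free by (i), and there will be nothing to prove. \emph{Until Section~\ref{sec:final} we assume that $V_t\neq0$.} Then $q\geq1$, and every vanishing cycle is nonzero by (i) and (iii).

\subsection{Characters as points of the Jacobian}
Put
\[
G:=\Hom\bigl(H_1(S,\Z),\R/\Z\bigr).
\]
This compact group has $\#H_1(S,\Z)_{\tor}$ connected components. For $t\in U$, let $J_t=H_1(C_t,\R)/H_1(C_t,\Z)$ be the Jacobian. The intersection form is unimodular, so each $\chi\in G$ determines a unique point $\chi_t\in J_t$ with
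\[
\langle\gamma,\chi_t\rangle=\chi(\gamma)\ \text{ in }\R/\Z
\qquad\text{for all }\gamma\in H_1(C_t,\Z).
\]
By Theorem~\ref{thm:Lefschetz}(i), the map $\chi\mapsto\chi_t$ identifies $G$ with the annihilator $G_t\subset J_t$ of $V_t$.

The space $V_{t,\R}=V_t\otimes\R$ is the kernel of the differential of $J_t\to\Alb(S)$, hence a complex subspace of the Lie algebra $H_1(C_t,\R)$ of $J_t$. Since $\langle\cdot,\cdot\rangle$ is a Riemann form, $V_{t,\R}^\perp$ is complex too, and
\begin{equation}\label{eq:splitting}
H_1(C_t,\R)=V_{t,\R}\oplus V_{t,\R}^\perp.
\end{equation}
The identity component $G_t^0$ has Lie algebra $V_{t,\R}^\perp$, so it is an abelian subvariety of $J_t$.

\subsection{Periods and the Hodge bundle}\label{sec:periods}
The vector bundle $p_*\omega_{\widetilde S/\PP^1}$ has fiber $H^0(C_t,\omega_{C_t})$ at every $t\in\PP^1$, and it is dual to $R^1p_*\cO_{\widetilde S}$. Put
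\[
\lambda:=\det p_*\omega_{\widetilde S/\PP^1},\qquad d:=\deg\lambda.
\]

\begin{lemma}\label{lem:count}
One has $s>2d$.
\end{lemma}

\begin{proof}
Let $h^{j,l}$ be the Hodge numbers of $\widetilde S$. Compute the holomorphic Euler characteristic of $\widetilde S$ by the Leray spectral sequence and Riemann--Roch on $\PP^1$, and the topological one fiber by fiber. This gives
\begin{align*}
1-h^{1,0}+h^{2,0}&=1-(q-d),\\
2-4h^{1,0}+2h^{2,0}+h^{1,1}&=2(2-2q)+s.
\end{align*}
Hence $s-2d=2(q-h^{1,0})-2+h^{1,1}$. This is positive, because $2(q-h^{1,0})=\rank V_t>0$ and $h^{1,1}\geq1$.
\end{proof}

Over a simply connected open subset of $U$, choose a locally constant symplectic basis $a_1,\dots,a_q,b_1,\dots,b_q$ of $H_1(C_t,\Z)$. Let $\omega_1,\dots,\omega_q$ be the basis of holomorphic $1$-forms whose matrix of $a$-periods is the identity. The matrix $\Omega(t)=\bigl(\int_{b_j}\omega_l\bigr)$ is symmetric and holomorphic in $t$, its imaginary part $Y(t)$ is positive definite, and $J_t=\C^q/(\Z^q+\Omega(t)\Z^q)$. The Hermitian form $\frac i2\int_{C_t}\alpha\wedge\overline\beta$ induces a smooth metric on $\lambda|_U$, and Riemann's bilinear relations give
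\begin{equation}\label{eq:hodge-norm}
\|\omega_1\wedge\dots\wedge\omega_q\|^2=\det Y(t).
\end{equation}

For $\chi\in G$, define $u(\chi),v(\chi)\in[0,1)^q$ by $u_j(\chi)\equiv\chi(a_j)$ and $v_j(\chi)\equiv-\chi(b_j)$ modulo $\Z$. These vectors do not depend on $t$, and
\begin{equation}\label{eq:flat}
\chi_t=\Omega(t)u(\chi)+v(\chi)\quad\text{in }J_t.
\end{equation}

\section{The theta determinant near a singular fiber}

\subsection{Definition and explicit formula}
Put $r:=6^q$. For $t\in U$, let $\Theta_t$ be a symmetric theta divisor on $J_t$. It is unique up to translation by a $2$-torsion point, so $\cO(6\Theta_t)$ is unique up to isomorphism by the theorem of the square. Give this line bundle a Hermitian metric with translation-invariant curvature; such a metric is unique up to a constant factor. Let $\sigma_1,\dots,\sigma_r$ be a basis of $H^0(J_t,\cO(6\Theta_t))$ that is orthonormal for the $L^2$ product with respect to the Haar probability measure.

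Fix characters $\chi^1,\dots,\chi^r\in G$, and define
\begin{equation}\label{eq:def-Delta}
\Delta(t):=\Bigl\|\det\bigl(\sigma_l(\chi^j_t)\bigr)_{1\leq l,j\leq r}\Bigr\|,
\end{equation}
the norm being taken in the tensor product of the fibers at the $r$ points. This number depends neither on the orthonormal basis nor on the scaling of the metric. So $\Delta$ is a well-defined function on all of $U$.

To compute it, choose a symplectic basis as in Section~\ref{sec:periods}, and take for $\Theta_t$ the divisor of Riemann's theta function. Put $I:=\{-2,-1,0,1,2,3\}^q$. The series
\[
\theta_k(z)=\sum_{m\in k+6\Z^q}\exp\Bigl(\frac{\pi i}6\,m\tr\Omega m+2\pi i\,m\tr z\Bigr)\qquad(k\in I)
\]
form a basis of $H^0(J_t,\cO(6\Theta_t))$; see \cite[Chapter~II, \S1]{Mumford}. For $z=\Omega u+v$ with $u,v\in\R^q$, the formula $\|\theta\|(z)=e^{-6\pi u\tr Yu}|\theta(z)|$ defines a metric with translation-invariant curvature. Thus $\|\theta_k\|(z)$ is the absolute value of
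\begin{equation}\label{eq:vartheta}
\begin{split}
\vartheta_k(u,v,\Omega)&:=e^{6\pi i\,u\tr\Omega u}\,\theta_k(\Omega u+v)\\
&\phantom{:}=\sum_{m\in k+6\Z^q}\exp\Bigl(\frac{\pi i}6(m+6u)\tr\Omega(m+6u)+2\pi i\,m\tr v\Bigr).
\end{split}
\end{equation}
Integrate $\vartheta_k\overline{\vartheta_{k'}}$ over $v\in[0,1]^q$ and then over $u\in[0,1]^q$. The result is zero if $k\neq k'$. If $k=k'$, it is
\[
\sum_{m\in k+6\Z^q}\int_{\frac m6+[0,1]^q}e^{-12\pi u\tr Yu}\,du
=\int_{\R^q}e^{-12\pi u\tr Yu}\,du=\det(12Y)^{-1/2}.
\]
So the sections $\det(12Y)^{1/4}\theta_k$ are orthonormal, and \eqref{eq:flat} gives
\begin{equation}\label{eq:formula}
\Delta(t)=\det\bigl(12Y(t)\bigr)^{r/4}\,|\Phi(t)|,
\end{equation}
where
\[
\Phi(t):=\det\Bigl(\vartheta_k\bigl(u(\chi^j),v(\chi^j),\Omega(t)\bigr)\Bigr)_{k\in I,\ 1\leq j\leq r}.
\]
The function $\Phi$ is holomorphic in $t$, since $u(\chi^j)$ and $v(\chi^j)$ are constant.

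\subsection{The order of vanishing}
Let $t_0\in\Sigma$, and let $N$ be a small disc centered at $t_0$. The circle that shrinks to the node of $C_{t_0}$ is nonzero in homology, hence nonseparating, so $C_{t_0}$ is irreducible. Over $N$ slit along a radius, choose a symplectic basis in which $a_1$ is this circle and the cycles $a_j,b_j$ with $j\geq2$ come from a symplectic basis on the normalization of $C_{t_0}$.

\begin{lemma}\label{lem:node}
In this basis, $\omega_1\wedge\dots\wedge\omega_q$ extends to a holomorphic section of $\lambda$ at $t_0$. Moreover, there are constants $c>0$ and $M$ such that, for $t$ close to $t_0$ and all $w\in\R^q$,
\begin{equation}\label{eq:Y-bound}
2\pi\,w\tr Y(t)w\geq\bigl(-\log|t-t_0|-M\bigr)w_1^2+c|w|^2.
\end{equation}
\end{lemma}

\begin{proof}
Every basis cycle except $b_1$ is represented by a loop that varies continuously with $t\in N$ and avoids the node; at $t_0$, the loop $a_1$ encircles the node on one branch. The periods of a holomorphic section of $p_*\omega_{\widetilde S/\PP^1}$ along these loops are holomorphic on $N$. An element of $H^0(C_{t_0},\omega_{C_{t_0}})$ is a form on the normalization with at most simple poles, of opposite residues, at the two points above the node. If its $a$-periods vanish, it has no poles and is therefore zero. So the matrix of $a$-periods of a local frame is invertible at $t_0$, and the $\omega_j$ extend holomorphically.

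Since $\Omega$ is symmetric, each entry other than $\Omega_{11}$ is a period along some $b_j$ with $j\geq2$, and so is holomorphic at $t_0$. The block $(\Omega_{jl}(t_0))_{j,l\geq2}$ is the period matrix of the normalization, whose imaginary part is positive definite. Hence replacing $Y_{11}(t)$ by a large constant $M_0$ turns $Y(t)$ into a matrix that is uniformly positive definite near $t_0$. In other words, for some $c>0$,
\[
2\pi\,w\tr Y(t)w\geq2\pi\bigl(Y_{11}(t)-M_0\bigr)w_1^2+c|w|^2.
\]
Finally, the monodromy around $t_0$ sends $b_1$ to $b_1\pm a_1$, and so changes $\Omega_{11}$ by $\pm1$. Thus $e^{2\pi i\Omega_{11}}$ is a single-valued holomorphic function on $N\setminus\{t_0\}$, bounded by $1$, with winding number $\pm1$. It therefore extends with a simple zero at $t_0$, and $2\pi Y_{11}(t)=-\log|t-t_0|+O(1)$.
\end{proof}

\begin{prop}\label{prop:local}
In the same basis, $\Phi(t)=O\bigl(|t-t_0|^{19r/72}\bigr)$ as $t\to t_0$.
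\end{prop}

\begin{proof}
Let $\chi\in G$ and $k\in I$. Since $a_1$ is zero in $H_1(S,\Z)$, we have $u_1(\chi)=0$. For $m\in k+6\Z^q$, the vector $w=m+6u(\chi)$ therefore satisfies $|w_1|=|m_1|\geq|k_1|$. By \eqref{eq:Y-bound}, once $t$ is close enough to $t_0$, the corresponding term of \eqref{eq:vartheta} has absolute value
\[
e^{-\pi w\tr Y(t)w/6}\leq\bigl(e^M|t-t_0|\bigr)^{k_1^2/12}e^{-c|w|^2/12}.
\]
Summing over $m$, we see that every entry in row $k$ of the matrix defining $\Phi$ is $O(|t-t_0|^{k_1^2/12})$. The proposition follows, because
\[
\sum_{k\in I}\frac{k_1^2}{12}=\frac r6\cdot\frac{4+1+0+1+4+9}{12}=\frac{19r}{72}.\qedhere
\]
\end{proof}

\section{Existence of a divisor through the character group}

We now compare the local estimate with Lemma~\ref{lem:count}. The level $6$ was chosen because $19/72>1/4$.

\begin{thm}\label{thm:divisor}
For every $t\in U$, some divisor $D\in|6\Theta_t|$ contains $G_t$.
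\end{thm}

\begin{proof}
Fix $\chi^1,\dots,\chi^r\in G$. We first show that the function $\Delta$ of \eqref{eq:def-Delta} is zero.

Since $\lambda\simeq\cO_{\PP^1}(d)$, it has a nowhere vanishing holomorphic section $\eta$ over $\C$ with $\|\eta(t)\|^{-1}=O(|t|^d)$ as $t\to\infty$. For $t\in\C\setminus\Sigma$ put
\[
F(t):=\frac{\Delta(t)^2}{\|\eta(t)\|^r\,|P(t)|},
\qquad\text{where}\quad
P(t):=\prod_{t_0\in\Sigma}(t-t_0)^{r/2}.
\]
Given a local symplectic basis, write $\omega_1\wedge\dots\wedge\omega_q=f\eta$ with $f$ holomorphic. By \eqref{eq:hodge-norm}, $\det Y=|f|^2\|\eta\|^2$, so \eqref{eq:formula} becomes
\begin{equation}\label{eq:F}
F=12^{qr/2}\,\bigl|f^r\Phi^2/P\bigr|.
\end{equation}
Thus $F$ is locally the absolute value of a holomorphic function.

Near $t_0\in\Sigma$, use the basis of Lemma~\ref{lem:node}. Then $f$ is bounded, so \eqref{eq:F} and Proposition~\ref{prop:local} give
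\[
F(t)=O\bigl(|t-t_0|^{19r/36-r/2}\bigr)=O\bigl(|t-t_0|^{r/36}\bigr).
\]
By \eqref{eq:formula}, $\Delta$ is continuous on $U$, and in particular bounded near $\infty$. Hence
\[
F(t)=O\bigl(|t|^{r(d-s/2)}\bigr)\qquad(t\to\infty),
\]
and the exponent is negative by Lemma~\ref{lem:count}. So $F$ tends to zero at every point of $\Sigma\cup\{\infty\}$. The maximum principle gives $F=0$, and therefore $\Delta=0$ on $U$.

Now fix $t\in U$, and trivialize the fiber of $\cO(6\Theta_t)$ at each point of $G_t$. Since the characters $\chi^j$ were arbitrary, any $r$ of the vectors $(\sigma_1(x),\dots,\sigma_r(x))\in\C^r$, with $x\in G_t$, are linearly dependent. These vectors therefore lie in a hyperplane, which means that a nontrivial linear combination of the $\sigma_l$ vanishes on $G_t$.
\end{proof}

\section{Zero estimate and abelian subvarieties}

In the next lemma, inclusions and intersections of divisors refer to their supports.

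\begin{lemma}[Zero estimate]\label{lem:zero}
Let $A$ be a complex abelian variety of dimension $q$, and let $D$ be an ample effective divisor containing a subgroup $\Gamma\subset A$. Then $\Gamma$ lies in an algebraic subgroup $Z\neq A$ with at most $D^q$ connected components.
\end{lemma}

\begin{proof}
Let $Z$ be the intersection of all translates of $D$ that contain $\Gamma$. Then $\Gamma\subseteq Z\subseteq D$. The group $\Gamma$ permutes these translates, so $Z+\Gamma=Z$.

Let $z\in Z$, and let $D'$ be a translate of $D$ containing $\Gamma$. Since $z+\Gamma\subseteq Z\subseteq D'$, the translate $D'-z$ contains $\Gamma$, and hence contains $Z$. Letting $D'$ vary, we get $Z+z\subseteq Z$. The decreasing chain of Zariski closed sets $Z+jz$, $j\geq0$, is eventually constant, so $Z+z=Z$. As $0\in Z$, it follows that $Z$ is an algebraic subgroup.

For a closed subset of $A$, define its degree to be the sum of the positive integers $D^{\dim W}\cdot W$ over its irreducible components $W$. Intersecting with a translate $D'$ of $D$ does not increase the degree. Indeed, a component $W$ either lies in $D'$, or is a point outside $D'$, or meets $D'$ in the support of an effective cycle of the same degree as $W$. Since $Z$ is obtained from $A$ by finitely many such intersections, its degree is at most $D^q$. So is its number of components.
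\end{proof}

The following lemma will determine the identity component of $Z$.

\begin{lemma}\label{lem:simple}
For all $t\in U$ outside a countable set, the only abelian subvarieties of $J_t$ containing $G_t^0$ are $G_t^0$ and $J_t$.
\end{lemma}

\begin{proof}
Over the universal cover $\widetilde U$ of $U$, identify all the spaces $H_1(C_t,\Q)$ with a single space $H$. For a subspace $W\subseteq H$, let $E_W\subseteq\widetilde U$ be the set of points at which $W_\R$ is a complex subspace of the Lie algebra of the Jacobian. This condition says that the matrix of periods along a basis of $W$ has rank at most $\frac12\dim W$. So $E_W$ is an analytic subset of $\widetilde U$, and is either countable or equal to $\widetilde U$. There are countably many $W$. Take $t$ outside the images of all the countable sets $E_W$, and fix a lift of $t$ to $\widetilde U$.

Let $B\supsetneq G_t^0$ be an abelian subvariety of $J_t$, and put $W=H_1(B,\Q)$. By the choice of $t$, we have $E_W=\widetilde U$. Applying a deck transformation, we get $E_{T_\delta W}=\widetilde U$ for every vanishing cycle $\delta$. Thus $W$ and $W\cap T_\delta W$ both span complex subspaces over $\R$, and so have even dimension. But $W\cap T_\delta W$ contains $W\cap\delta^\perp$, which has codimension at most one in $W$. Hence $T_\delta W=W$, and $W$ is stable under monodromy by Theorem~\ref{thm:Lefschetz}(ii).

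Since $W_\R\supsetneq V_{t,\R}^\perp$, there are $x\in W$ and a vanishing cycle $\delta$ with $\langle x,\delta\rangle\neq0$. Then $T_\delta(x)-x\in W$ gives $\delta\in W$. By Theorem~\ref{thm:Lefschetz}(iii) and (i), $W$ contains $V_t$. Now \eqref{eq:splitting} shows that $W=H$, that is, $B=J_t$.
\end{proof}

\section{\texorpdfstring{The bound for $\NS(X)_{\tor}$}{The bound for the Neron--Severi torsion}}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The exponential sequence identifies $\NS(X)$ with the kernel of $H^2(X,\Z)\to H^2(X,\cO_X)$, and this kernel contains every torsion class. Let $S$ be the intersection of $n-2$ general members of $|L|$. It is a smooth connected surface of sectional genus $q$, and $H_1(S,\Z)\simeq H_1(X,\Z)$ by the Lefschetz hyperplane theorem. Together with the universal coefficient theorem, this gives
\[
\#\NS(X)_{\tor}=\#H^2(X,\Z)_{\tor}=\#H_1(X,\Z)_{\tor}=\#H_1(S,\Z)_{\tor}.
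\]

Choose a Lefschetz pencil on $S$. If $V_t=0$, then $H_1(S,\Z)\simeq H_1(C_t,\Z)$ has no torsion, and the bound holds. Otherwise, take $t$ as in Lemma~\ref{lem:simple}. By Theorem~\ref{thm:divisor} and Lemma~\ref{lem:zero}, the group $G_t$ lies in an algebraic subgroup $Z\neq J_t$ with at most $(6\Theta_t)^q=6^qq!$ components. Its identity component $Z^0$ is a proper abelian subvariety containing $G_t^0$, so $Z^0=G_t^0$. Therefore
\[
\#\NS(X)_{\tor}=\#(G_t/G_t^0)\leq\#(Z/Z^0)\leq6^q\,q!.\qedhere
\]
\end{proof}

\end{document}
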